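\documentclass[11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\dm}{\,d\mathfrak m}

\begin{document}

\title[Sharp splitting of similarity in tensor products]
{Sharp splitting of similarity to contraction semigroups in tensor products}
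\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oliva-Maza and Tomilov proved that a finite tensor product of Hilbert space
semigroups is similar to a contraction semigroup exactly when its factors are,
after a rescaling. They left open whether the rescaled factors can always be
given similarity constants no larger than that of the product. We show that
they can. The same bound holds for every nonzero countable tensor product,
complete or incomplete. It cannot be improved: for factors with growth bound
zero and given similarity constants, we find all possible values of the
constant of the product. We also prove the splitting for semigroups with no
continuity or measurability, and for single operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

A semigroup $\cT=(T(t))_{t\ge0}$ of bounded operators on a Hilbert space $H$ is
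similar to a contraction semigroup if its \emph{similarity constant}
\[
\cC(\cT):=\inf\bigl\{\|R\|\,\|R^{-1}\| \,:\, \|RT(t)R^{-1}\|\le1
\text{ for all } t\ge0\bigr\}
\]
is finite. We then write $\cT\in\mathcal{SC}(H)$. If
$e_d\cT:=(e^{dt}T(t))_{t\ge0}$ lies in $\mathcal{SC}(H)$ for some $d\in\RR$, we
write $\cT\in\mathcal{SQC}(H)$. Boundedness does not imply membership of
$\mathcal{SC}(H)$, as Packel \cite{Packel} showed by adapting an operator of
Foguel \cite{Foguel}. By examples of Chernoff \cite{Chernoff} and Le Merdy
\cite{LeMerdy}, neither does exponential stability, even together with
compactness. The structure of the two classes, and the part that similarity
constants play in it, are studied in \cite{OTS}.

Paulsen, Pearcy and Petrovi\'c \cite[Theorem 2.3]{PPP} showed that if
$A\otimes B$ is similar to a contraction and $B$ has norm and spectral radius
$1$, then $A$ is similar to a contraction. Oliva-Maza and Tomilov turned this
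into a splitting principle for semigroups. Let $\cT_1,\dots,\cT_m$ be nonzero
semigroups, strongly continuous in $(0,\infty)$, and let
$\cT=\otimes_{k=1}^m\cT_k$. By \cite[Theorem 1.1]{OT}, $\cT$ is in
$\mathcal{SQC}$ if and only if every $\cT_k$ is, and $\cT$ is in $\mathcal{SC}$
if and only if every $e_{d_k}\cT_k$ is, for some real $d_k$ with sum zero.

When the growth bound $\omega_0(\cT)$ is zero, they also obtained the estimate
\begin{equation}\label{question}
\max_k\,\cC(e_{d_k}\cT_k)\le\cC(\cT),
\end{equation}
see \cite[Theorem 5.3]{OT}, and they left open whether the hypothesis
$\omega_0(\cT)=0$ is needed. Their proof averages a norm over long orbits of one
factor that do not decay. If $\omega_0(\cT)<0$, they use a renorming of Rota
type instead, and the resulting constants depend on more than $\cC(\cT)$. This
case includes all products with a nilpotent or quasi-nilpotent factor.

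A splitting theorem for infinite tensor products, under further technical
assumptions, is announced in \cite{OT} as the subject of the sequel \cite{OTII}.
The sequel was not available to us, and we claim no priority for qualitative
results of that kind.

\subsection{Splitting for tensor products of semigroups}

We prove \eqref{question} with no condition on the growth bound, and for
finitely or countably many factors. Throughout, the index set $K$ is
$\{1,\dots,m\}$ or $\NN$. For $K=\NN$ the term \emph{tensor product} covers both
the complete and the incomplete products of von Neumann; see
Section~\ref{sec:tensor}.

\begin{theorem}\label{main}
Let $\cT$ be a nonzero tensor product of semigroups $\cT_k$, $k\in K$, each
strongly continuous in $(0,\infty)$. Then there is a real sequence
$(d_k)\in\ell^1(K)$ with $\sum_k d_k=0$ such that
\begin{equation}\label{mainineq}
\sup_{k\in K}\cC(e_{d_k}\cT_k)\le\cC(\cT)\le\prod_{k\in K}\cC(e_{d_k}\cT_k).
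\end{equation}
The second inequality holds for every summable sequence with sum zero.
\end{theorem}

For finite $K$ this answers the question from \cite{OT}. Applied to
$e_{-a}\cT$, the theorem shows that if $\cT$ is in $\mathcal{SQC}$, then so are
all the factors, with a common constant and summable exponents. It therefore
contains both parts of \cite[Theorem 1.1]{OT}, which our proof does not use. The
product has to be nonzero, since a factor vanishing on $(0,\infty)$ hides all
the others.

Continuity can be dropped too, provided that linear exponents are replaced by
additive ones. This change is forced by the scalar semigroups $e^{\psi(t)}$ and
$e^{-\psi(t)}$, where $\psi$ is additive and discontinuous (compare
\cite[Remark 4.2]{OT}). By a \emph{rescaling} we mean a family
$\gamma=(\gamma_k)_{k\in K}$ of additive functions $\RR\to\RR$ such that
$\sum_k|\gamma_k(t)|<\infty$ and $\sum_k\gamma_k(t)=0$ for every $t$.

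\begin{theorem}\label{general}
Let $\cT$ be a nonzero tensor product of arbitrary semigroups $\cT_k$,
$k\in K$. Then
\[
\inf_\gamma\,\sup_{k\in K}\cC(e^{\gamma_k}\cT_k)\le\cC(\cT)\le
\inf_\gamma\,\prod_{k\in K}\cC(e^{\gamma_k}\cT_k),
\]
where $\gamma$ runs over all rescalings. If
\begin{equation}\label{N}
\sum_{k\in K}\bigl|1-\|T_k(t)\|\bigr|<\infty,\qquad t\ge0,
\end{equation}
then $\sup_k\cC(e^{\gamma_k}\cT_k)\le\cC(\cT)$ for some rescaling $\gamma$.
\end{theorem}

Condition \eqref{N} holds for finite products, for incomplete products, and for
all products that are not nilpotent. So Theorems \ref{main} and \ref{general}
give the exact constant in every case but one: a nilpotent infinite product
which violates \eqref{N} and has discontinuous factors. There we obtain the
constant up to an arbitrarily small error, and we do not know whether the error
can be removed.

The proofs rest on the inequality
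\begin{equation}\label{minineq}
\min\{\cC(\cS),\cC(\cT)\}\le\cC(\cS\otimes\cT)
\end{equation}
for locally bounded semigroups. As in \cite{OT}, we restrict a norm on the
tensor product to the orbits of one factor and integrate. We do not, however,
construct a norm on the other factor. We show that Hahn--Banach obstructions to
renorming $\cS$ and $\cT$ combine into an obstruction for $\cS\otimes\cT$.
Nilpotent infinite products need a separate and longer argument, given in
Section~\ref{sec:nilpotent}.

\subsection{Optimality, and a criterion for infinite products}

If $\omega_0(\cT_k)=0$ for all $k$, the only sequence $(d_k)$ with sum zero that
can make all factors bounded is the zero sequence. Then \eqref{mainineq} reads
$\sup_k\cC(\cT_k)\le\cC(\cT)\le\prod_k\cC(\cT_k)$. There is no other relation
between these constants.

\begin{theorem}\label{range}
Let $C_k\in[1,\infty)$, $k\in K$, and $C\in[1,\infty]$ satisfy
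$\sup_kC_k\le C\le\prod_kC_k$. Then there are $C_0$-semigroups $\cT_k$ with
$\omega_0(\cT_k)=0$ and $\cC(\cT_k)=C_k$, and a $C_0$-semigroup $\cT$ which is a
tensor product of them, such that $\cC(\cT)=C$.
\end{theorem}

For instance, a product of infinitely many factors with constant $2$ can have
any constant in $[2,\infty]$. So the constants of the factors do not decide
whether an infinite product is in $\mathcal{SC}$. Those of the partial products
do.

\begin{theorem}\label{criterion}
A nonzero tensor product $\cT$ of arbitrary semigroups $\cT_k$, $k\in\NN$, is
similar to a contraction semigroup if and only if
\[
\sup_{n\in\NN}\cC\bigl(\otimes_{k=1}^n e^{\gamma_k}\cT_k\bigr)<\infty
\]
for some rescaling $\gamma$. Under \eqref{N}, this supremum attains a minimum
over $\gamma$, equal to $\cC(\cT)$.
\end{theorem}

\subsection{Operators and commuting semigroups}

In Section~\ref{sec:discrete} we prove the sharp form of the splitting theorem
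for operators, \cite[Theorem 7.1]{OT}. We also extend the splitting to two
semigroups lying in a von Neumann factor and in its commutant, and show that it
fails for joint similarity of pairs.

\subsection{Notation}

Hilbert spaces are complex and nonzero, $\cL(H)$ is the algebra of bounded
operators on $H$, and $\simeq$ denotes unitary equivalence. The similarity
constant $\cC(A)$ of an operator is defined as for semigroups. We put
$e^\psi\cT=(e^{\psi(t)}T(t))_{t\ge0}$, $x^+=\max\{x,0\}$ and
$\NN_n=\{1,\dots,n\}$. For a finite set $F\subset K$ we write
$\cT_F=\otimes_{k\in F}\cT_k$, with $\cT_\varnothing$ the identity semigroup on
$\CC$. For Hilbert--Schmidt operators,
$\langle X,Y\rangle=\operatorname{tr}(Y^*X)$ and
$\|X\|_2^2=\langle X,X\rangle$.

\section{Preliminaries on semigroups and renormings}

A \emph{semigroup} is a family $\cT=(T(t))_{t\ge0}\subset\cL(H)$ with $T(0)=I$
and $T(s+t)=T(s)T(t)$. No continuity is assumed unless stated. It is
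\emph{locally bounded} if it is bounded on $[0,t_0]$ for some, and hence every,
$t_0>0$. It is \emph{nonzero} if $T(t_0)\ne0$ for some $t_0>0$, and then
\begin{equation}\label{below}
\|T(t)\|\ge\|T(t_0)\|/\|T(t_0-t)\|>0,\qquad 0\le t\le t_0.
\end{equation}

For $1\le C<\infty$, let $\cQ_C(H)$ be the set of quadratic forms
$q(x)=\langle Qx,x\rangle$ with $I\le Q\le C^2I$. This set is convex, and compact
for pointwise convergence. We call $q$ a \emph{Lyapunov form} for $\cT$ if
$q(T(t)x)\le q(x)$ for all $t$ and $x$. Then $\cC(\cT)$ is the infimum of those
$C$ for which $\cQ_C(H)$ contains a Lyapunov form. The following compactness
argument is standard; compare \cite[Proposition 2.4]{Holbrook}.

\begin{lemma}\label{limit}
Let $q_n\in\cQ_{C_n}(H)$ satisfy $q_n(T(t)x)\le\theta_n(t)q_n(x)$ for all $t$ and
$x$, where $\limsup_n\theta_n(t)\le1$ for each $t$. If
$C=\liminf_nC_n<\infty$, then $\cQ_C(H)$ contains a Lyapunov form for $\cT$.
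\end{lemma}

\begin{proof}
Pass to a subsequence with $C_n\to C$ and take a pointwise cluster point of
$(q_n)$.
\end{proof}

In particular, the infimum defining $\cC(\cT)$ is attained when finite. For a
nonzero semigroup, put
\[
\lambda_C(\cT):=\inf\{a\in\RR \,:\, \cC(e_{-a}\cT)\le C\}.
\]
This is nonincreasing in $C$, and $\lambda_C(e_d\cT)=\lambda_C(\cT)+d$. Since
$\cC(e_{-a}\cT)\le C$ implies $\|T(t)\|\le Ce^{at}$, we have
\begin{equation}\label{lamlower}
\lambda_C(\cT)\ge\frac1t\log\frac{\|T(t)\|}{C},\qquad t>0.
\end{equation}
Thus $\lambda_C(\cT)\in(-\infty,\infty]$. By Lemma~\ref{limit},
\begin{equation}\label{lamiff}
\cC(e_{-a}\cT)\le C\quad\Longleftrightarrow\quad a\ge\lambda_C(\cT).
\end{equation}

Next comes the usual duality for Lyapunov inequalities.

\begin{lemma}\label{separation}
Let $\mathcal F\subset\cL(H)$, and suppose that no $q\in\cQ_C(H)$ satisfies
$q(Sx)\le q(x)$ for all $S\in\mathcal F$ and $x\in H$. Then there are finitely
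many $S_i\in\mathcal F$ and $x_i\in H$ such that
\[
\sum_i\bigl(q(S_ix_i)-q(x_i)\bigr)\ge1,\qquad q\in\cQ_C(H).
\]
\end{lemma}

\begin{proof}
By compactness, finitely many of the inequalities, say $q(S_ix_i)\le q(x_i)$ for
$1\le i\le r$, have no common solution in $\cQ_C(H)$. The image of $\cQ_C(H)$
under $q\mapsto(q(S_ix_i)-q(x_i))_{i=1}^r$ is then a compact convex set disjoint
from $(-\infty,0]^r$. So some linear functional with coefficients $w_i\ge0$ is
at least $1$ on it. Replace $x_i$ by $\sqrt{w_i}\,x_i$.
\end{proof}

Semigroups on complete infinite tensor products need not be strongly
measurable, even when their factors are. We therefore use Banach's finitely
additive integral \cite{Banach}. Take an invariant mean on the discrete group
$\RR/\ZZ$ and average it with its reflection. For a bounded function $f$ on
$\RR$ with bounded support, let $\int f\dm$ be the mean of
$\sum_{n\in\ZZ}f(\cdot+n)$. This functional is linear, positive, and invariant
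under translations and reflection. It gives mass $1/n$ to $[0,1/n)$, and hence
gives every bounded interval its length. So it agrees with the Riemann integral
for continuous functions on compact intervals.

The last lemma of this section is a quantitative renorming of Rota type. For
related results see \cite[Proposition 5.2]{OT} and \cite{OTS}. We need it only
when \eqref{N} fails.

\begin{lemma}\label{rota}
Let $\cS$ be a nonzero semigroup with $\cC(e_{-a}\cS)\le C$, where $a\ge0$. Let
$\tau>0$ and $\eta\ge0$, and suppose that
\[
\varepsilon:=1-\|S(\tau)\|^2\ge0,\qquad
\beta:=\eta\varepsilon/\tau-2aC^2\ge0.
\]
Then $\lambda_{C'}(\cS)\le-\beta/(2C'^2)$, where
$C'=C(1+\eta e^{2a\tau})^{1/2}$.
\end{lemma}

\begin{proof}
Let $p\in\cQ_C(H)$ be a Lyapunov form for $e_{-a}\cS$, and put
\[
q(x)=p(x)+\frac\eta\tau\int_0^\tau\|S(s)x\|^2\dm(s).
\]
Then $q\in\cQ_{C'}(H)$. Let $h>0$. For $0\le s\le h$ we have
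$p(S(s)x)\ge e^{-2a(h-s)}p(S(h)x)$, so
\[
p(S(h)x)-p(x)\le(1-e^{-2ah})p(S(h)x)\le2a\int_0^hp(S(s)x)\dm(s).
\]
By translation invariance,
\begin{align*}
\int_0^\tau\bigl(\|S(s+h)x\|^2-\|S(s)x\|^2\bigr)\dm(s)
&=\int_0^h\bigl(\|S(s+\tau)x\|^2-\|S(s)x\|^2\bigr)\dm(s)\\
&\le-\varepsilon\int_0^h\|S(s)x\|^2\dm(s).
\end{align*}
Hence $q(S(h)x)-q(x)\le-\beta\int_0^h\|S(s)x\|^2\dm(s)$. In particular $q$ is a
Lyapunov form for $\cS$, so the last integrand is at least $q(S(h)x)/C'^2$. This
gives $(1+\beta h/C'^2)\,q(S(h)x)\le q(x)$. Iterating with $h=t/n$ and letting
$n\to\infty$, we get $q(S(t)x)\le e^{-\beta t/C'^2}q(x)$.
\end{proof}

\section{Finite and infinite tensor products of semigroups}\label{sec:tensor}

Let $\cT_k$ be semigroups on Hilbert spaces $H_k$, $k\in K$, satisfying the
existence condition
\begin{equation}\label{exist}
\sum_{k\in K}\log^+\|T_k(t)\|<\infty,\qquad t\ge0.
\end{equation}
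Then the product of the norms $\|T_k(t)\|$ over any subset of $K$ converges in
$[0,\infty)$. We call a semigroup $\cT$ a \emph{tensor product} of
$(\cT_k)_{k\in K}$ if \eqref{exist} holds and, for every finite $F\subset K$,
there is a semigroup $\cR_F$ such that
\begin{equation}\label{axiom}
\cT\simeq\cT_F\otimes\cR_F,\qquad
\|R_F(t)\|=\prod_{k\in K\setminus F}\|T_k(t)\|,\quad t\ge0.
\end{equation}
In particular $\|T(t)\|=\prod_k\|T_k(t)\|$. Ordinary finite products satisfy
\eqref{axiom}, and so do both infinite constructions of von Neumann \cite{vN}.
See \cite{Nakagami} for operators on these spaces.

\begin{example}
(a) On the complete tensor product of the spaces $H_k$, the formula
$T(t)(\otimes_kx_k)=\otimes_kT_k(t)x_k$ defines an operator of norm
$\prod_k\|T_k(t)\|$. We recall why. If this product is zero, so is the operator.
Otherwise we may normalize each factor to have norm one and write it as
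$J_k^*V_k$ with isometries $J_k,V_k\colon H_k\to H_k\oplus H_k$. Then
$\otimes_kJ_k$ and $\otimes_kV_k$ are isometries, which gives the upper bound.
The lower bound comes from testing on almost norming vectors. The same applies
to the factors outside $F$, so \eqref{axiom} follows from associativity.

(b) Suppose in addition that unit vectors $x_k\in H_k$ satisfy
$\sum_k|\langle T_k(t)x_k,x_k\rangle-1|<\infty$ for all $t$. By \eqref{exist} and
the inequalities
$|\langle T_k(t)x_k,x_k\rangle|\le\|T_k(t)x_k\|\le\|T_k(t)\|$, both
$\|T_k(t)x_k\|-1$ and $\|T_k(t)\|-1$ are summable. So \eqref{N} holds, and the
semigroup in (a) leaves invariant the incomplete tensor product determined by
$(x_k)$. Its restriction is the incomplete tensor product of the $\cT_k$.
Testing on tensors that differ from $\otimes_kx_k$ in finitely many places shows
that it also satisfies \eqref{axiom}.
\end{example}

In view of \eqref{exist}, condition \eqref{N} fails exactly when
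\begin{equation}\label{notN}
\sum_k\bigl(1-\|T_k(\tau)\|\bigr)^+=\infty\qquad\text{for some }\tau>0,
\end{equation}
and then $T(\tau)=0$. Note also that if the $\gamma_k$ are additive,
$\sum_k|\gamma_k(t)|<\infty$ for all $t$, and $\psi=\sum_k\gamma_k$, then
$e^\psi\cT$ is a tensor product of the semigroups $e^{\gamma_k}\cT_k$. This
change affects neither \eqref{N} nor the divergence in \eqref{notN}.

\begin{lemma}\label{upper}
Every tensor product satisfies
$\cC(\cT)\le\liminf_n\cC(\cT_{K\cap\NN_n})\le\prod_k\cC(\cT_k)$.
\end{lemma}

\begin{proof}
The second inequality follows by tensoring the operators of finitely many
Lyapunov forms. If $P$ is the operator of a Lyapunov form for $\cT_F$, then,
with the identification \eqref{axiom},
\[
T(t)^*(P\otimes I)T(t)\le\|R_F(t)\|^2\,P\otimes I.
\]
By \eqref{exist}, $\limsup_n\|R_{K\cap\NN_n}(t)\|\le1$. Now apply
Lemma~\ref{limit}.
\end{proof}

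The factors of a bounded product need not be locally bounded, but one rescaling
makes all of them so. We use Hyers' theorem \cite{Hyers}: if $U$ maps $\RR$ into
a Banach space and $\|U(s)+U(t)-U(s+t)\|\le\kappa$ for all $s,t$, then
$\Gamma(t)=\lim_n2^{-n}U(2^nt)$ exists, is additive, and satisfies
$\|U(t)-\Gamma(t)\|\le\kappa$. Versions on an interval go back to Skof
\cite{Skof}.

\begin{lemma}\label{regular}
Let $\cT$ be a locally bounded tensor product of $(\cT_k)_{k\in K}$, and let
$T(t_0)\ne0$ with $t_0>0$. There is a rescaling $\gamma$ such that, after each
$\cT_k$ is replaced by $e^{\gamma_k}\cT_k$,
\begin{equation}\label{b}
b:=\sup_{0\le t\le t_0}\ \sum_{k\in K}\bigl|\log\|T_k(t)\|\bigr|<\infty.
\end{equation}
If $\cT_k$ is strongly continuous in $(0,\infty)$, then $\gamma_k=0$.
\end{lemma}

\begin{proof}
Put $f_k(t)=\log\|T_k(t)\|$ and $f(t)=\log\|T(t)\|=\sum_kf_k(t)$. By
\eqref{below}, $|f|$ is bounded on $[0,t_0]$, say by $M$. Together with
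\eqref{exist}, this shows that $\Phi(t):=(f_k(t))_{k\in K}$ lies in $\ell^1(K)$
for $t\in[0,t_0]$. The function $U(t)=\Phi(t)-(t/t_0)\Phi(t_0)$ vanishes at $0$
and $t_0$. Extend it to $\RR$ with period $t_0$, and put
$\Delta(s,t)=U(s)+U(t)-U(s+t)$.

Let $s,t\in[0,t_0]$. If $s+t\le t_0$, the entries of $\Delta(s,t)$ are
nonnegative, because each $f_k$ is subadditive. Hence
\[
\|\Delta(s,t)\|_{\ell^1}=f(s)+f(t)-f(s+t)\le3M.
\]
If $s+t>t_0$, then $\Delta(s,t)=\Delta(s,t_0-s)-\Delta(t_0-s,s+t-t_0)$. So
$\|\Delta\|_{\ell^1}\le6M$ on $\RR^2$. Hyers' theorem gives an additive map
$\Gamma\colon\RR\to\ell^1(K)$ within distance $6M$ of $U$. The sum of the entries
of $U$ is bounded by $2M$, so the entries of $\Gamma(t)$ have sum zero. Thus
$\gamma=-\Gamma$ is a rescaling, and
$\|\Phi(t)+\gamma(t)\|_{\ell^1}\le6M+\|\Phi(t_0)\|_{\ell^1}$ on $[0,t_0]$.

If $\cT_k$ is strongly continuous in $(0,\infty)$, then $f_k$ is bounded on
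$[t_0/3,2t_0/3]$, by the uniform boundedness principle and \eqref{below}. So
$\gamma_k$ is bounded there, and is therefore linear. Since $\gamma_k(t_0)=0$,
it vanishes.
\end{proof}

\section{Similarity constants and splitting of tensor products}
\label{sec:split}

We begin with \eqref{minineq}.

\begin{theorem}\label{min}
If $\cS$ and $\cT$ are locally bounded semigroups on $H_1$ and $H_2$, then
\[
\min\{\cC(\cS),\cC(\cT)\}\le\cC(\cS\otimes\cT).
\]
\end{theorem}

\begin{proof}
We may assume that $C=\cC(\cS\otimes\cT)$ is finite. Let
$p\in\cQ_C(H_1\otimes H_2)$ be a Lyapunov form for $\cS\otimes\cT$. Suppose that
$\cC(\cS)>C$ and $\cC(\cT)>C$. Apply Lemma~\ref{separation} to both semigroups.
For $y\ne0$ the form $x\mapsto p(x\otimes y)/\|y\|^2$ lies in $\cQ_C(H_1)$, and
likewise in the other variable. So we obtain finitely many $s_i,t_j>0$,
$x_i\in H_1$ and $y_j\in H_2$ such that
\begin{align}
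\sum_i\bigl(p(S(s_i)x_i\otimes y)-p(x_i\otimes y)\bigr)&\ge\|y\|^2,
\qquad y\in H_2,\label{cert1}\\
\sum_j\bigl(p(x\otimes T(t_j)y_j)-p(x\otimes y_j)\bigr)&\ge\|x\|^2,
\qquad x\in H_1.\label{cert2}
\end{align}

Fix $i$ and $j$, and consider the bounded function
\[
\phi_{ij}(s,t)=p\bigl(S(s)x_i\otimes T(t)y_j\bigr),\qquad
(s,t)\in[0,s_i]\times[0,t_j].
\]
It is nonincreasing in the direction $(1,1)$. For $u\in[-t_j,s_i]$, the line
$s-t=u$ enters the rectangle at $(u,0)$ if $u\ge0$, and at $(0,-u)$ otherwise.
It leaves at $(s_i,s_i-u)$ if $u\ge s_i-t_j$, and at $(u+t_j,t_j)$ otherwise. The
value of $\phi_{ij}$ at the exit is at most its value at the entrance. Integrate
this inequality in $u$. By the invariance of $\mathfrak m$,
\[
\int_0^{t_j}\bigl(\phi_{ij}(s_i,t)-\phi_{ij}(0,t)\bigr)\dm(t)
+\int_0^{s_i}\bigl(\phi_{ij}(s,t_j)-\phi_{ij}(s,0)\bigr)\dm(s)\le0.
\]
Now sum over $i$ and $j$. Using \eqref{cert1} with $y=T(t)y_j$ and \eqref{cert2}
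with $x=S(s)x_i$, we get
\begin{equation}\label{contra}
\sum_j\int_0^{t_j}\|T(t)y_j\|^2\dm(t)
+\sum_i\int_0^{s_i}\|S(s)x_i\|^2\dm(s)\le0.
\end{equation}
By \eqref{cert2}, $T(t_j)y_j\ne0$ for some $j$. For this $j$ and $t\in[0,t_j]$,
\[
\|T(t)y_j\|\ge\|T(t_j)y_j\|\big/\sup_{0\le s\le t_j}\|T(s)\|>0.
\]
So the left side of \eqref{contra} is positive, a contradiction.
\end{proof}

\begin{corollary}\label{super}
If $\cS_1,\dots,\cS_n$ are nonzero locally bounded semigroups and $C\ge1$, then
\[
\sum_{k=1}^n\lambda_C(\cS_k)\le\lambda_C\bigl(\otimes_{k=1}^n\cS_k\bigr).
\]
\end{corollary}

\begin{proof}
By induction we may take $n=2$. Let $a_k<\lambda_C(\cS_k)$ for $k=1,2$. Then
$\cC(e_{-a_k}\cS_k)>C$, so $\cC(e_{-a_1-a_2}(\cS_1\otimes\cS_2))>C$ by
Theorem~\ref{min}. By \eqref{lamiff}, $a_1+a_2<\lambda_C(\cS_1\otimes\cS_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
The upper bound is Lemma~\ref{upper}, applied to the rescaled factors. For the
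lower bound we may assume that $C=\cC(\cT)$ is finite. Then $\cT$ is bounded,
and by Lemma~\ref{regular} we may assume \eqref{b}. All the semigroups $\cT_F$
and $\cR_F$ are now nonzero and locally bounded. Since $\lambda_C(\cT)\le0$,
Corollary~\ref{super} and \eqref{lamlower} give
\begin{equation}\label{chain}
\sum_{k\in F}\lambda_C(\cT_k)\le\lambda_C(\cT_F)\le-\lambda_C(\cR_F)
\le\frac1t\log\frac{C}{\|R_F(t)\|}
\end{equation}
for all finite $F\subset K$ and $t>0$. For $t=t_0$ the right side is at most
$a:=(b+\log C)/t_0$. Hence the numbers $\lambda_C(\cT_k)$ are finite and their
positive parts are summable. The same then holds with any $C'\ge C$ in place of
$C$, so that $\sum_k\lambda_{C'}(\cT_k)$ is defined in $[-\infty,\infty)$.

Suppose that
\begin{equation}\label{goal}
\sum_{k\in K}\lambda_{C'}(\cT_k)\le0.
\end{equation}
Then there is $(d_k)\in\ell^1(K)$ with sum zero and
$-d_k\ge\lambda_{C'}(\cT_k)$. Indeed, if the sum in \eqref{goal} is finite, it
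suffices to increase one term. If it is $-\infty$, first keep a sufficiently
large finite set of terms and replace the others by their positive parts. By
\eqref{lamiff}, $\cC(e_{d_k}\cT_k)\le C'$ for all $k$. It remains to prove
\eqref{goal} for $C'=C$ if \eqref{N} holds, and for all $C'>C$ otherwise.

If \eqref{N} holds, then $\|R_{K\cap\NN_n}(t)\|\to1$ for each $t$. So
\eqref{chain} gives $\sum_k\lambda_C(\cT_k)\le t^{-1}\log C$, and we let
$t\to\infty$.

Now assume \eqref{notN}, and let $C'>C$. Put $\mu_k=\lambda_C(\cT_k)$. We may
suppose that $\sum_k\mu_k>0$, so that $(\mu_k)\in\ell^1(K)$. The semigroups
$\cS_k=e_{-\mu_k}\cT_k$ also satisfy \eqref{notN}, and $\cC(\cS_k)\le C$. Put
$\eta=(C'/C)^2-1$. Then
\[
\lambda_{C'}(\cT_k)=\mu_k+\lambda_{C'}(\cS_k)
\le\mu_k-\frac{\eta}{2\tau C'^2}\bigl(1-\|S_k(\tau)\|^2\bigr)^+.
\]
This is trivial if $\|S_k(\tau)\|>1$, and otherwise follows from
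Lemma~\ref{rota} with exponent $0$. Summing over $k$ gives
$\sum_k\lambda_{C'}(\cT_k)=-\infty$.
\end{proof}

If the factors are strongly continuous in $(0,\infty)$, the rescaling in
Lemma~\ref{regular} is zero. So we have also proved Theorem~\ref{main} under
\eqref{N}, and in particular \eqref{question} for all finite products.

\begin{proof}[Proof of Theorem~\ref{criterion}]
By Lemma~\ref{upper}, the supremum is at least $\cC(\cT)$ for every rescaling.
Conversely, let $C=\cC(\cT)<\infty$, and assume \eqref{b} as before.

If \eqref{N} holds, then \eqref{chain} shows that
$\varepsilon_n:=\sup_{j\ge n}\lambda_C(\cT_{\NN_j})^+$ is finite and decreases to
$0$. Define $(d_k)$ by $d_1+\dots+d_n=-\varepsilon_n$. This sequence is summable
with sum zero, and $\cC(\otimes_{k=1}^ne_{d_k}\cT_k)\le C$ for all $n$.

If \eqref{notN} holds, choose $n_0$ with $\|T_{\NN_n}(\tau)\|^2\le1/2$ for
$n\ge n_0$. By \eqref{chain}, $\lambda_C(\cT_{\NN_n})\le a=(b+\log C)/t_0$. So
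Lemma~\ref{rota} with $\eta=4aC^2\tau$ bounds $\cC(\cT_{\NN_n})$ uniformly in
$n\ge n_0$. Finally, use Theorem~\ref{general} to rescale the factors of
$\cT_{\NN_{n_0}}$ so that each has a finite constant. This takes care of
$n<n_0$ and does not change $\cT_{\NN_n}$ for $n\ge n_0$.
\end{proof}

\section{Similarity and nilpotent infinite tensor products}\label{sec:nilpotent}

Under \eqref{notN}, every $\cR_F$ vanishes at time $\tau$, and we cannot let
$t\to\infty$ in \eqref{chain}. The next result removes the loss in the constant
that this caused above.

\begin{proposition}\label{nilp}
Let $\cT$ be a tensor product of semigroups $\cT_k$, $k\in\NN$, which are
strongly continuous in $(0,\infty)$ and satisfy \eqref{notN} and \eqref{b}. Let
$1\le C<\infty$. If $\cC(\cT_k)>C$ for all $k$, then $\lambda_C(\cT)\ge0$.
\end{proposition}

The plan is to restrict a Lyapunov form for $e_\delta\cT$ to an orbit of
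$\cR_F$. This gives time-dependent forms for $\cT_F$. Their values on a product
of obstructions must decrease at rate $\delta$. We show that these values are
also almost constant in time when $F$ is large.

We use three known results. The first is Sz.-Nagy's unitary dilation theorem.
The second is Douglas' lemma \cite{Douglas}: if $XX^*\le YY^*$, then $X=YG$ for a
contraction $G$. The third is \cite[Proposition 8.3]{OT}: if $\cS$ is strongly
continuous in $(0,\infty)$, then
\begin{equation}\label{small}
\lim_{h\to0^+}\cC(S(h))=\cC(\cS)\quad\text{in }[1,\infty].
\end{equation}

\begin{proof}[Proof of Proposition~\ref{nilp}]
Suppose that $\cC(e_\delta\cT)\le C$ for some $\delta>0$. Put $L=t_0/4$, and write
$F=\NN_n$.

\smallskip
\emph{Step 1: time-dependent forms.}
We claim that for all large $n$ there are forms
$q_t\in\cQ_C(\otimes_{k\in F}H_k)$, $0\le t\le L$, such that
\begin{equation}\label{timedep}
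q_{t+h}(T_F(h)x)\le e^{-\delta h}q_t(x),\qquad 0\le t\le t+h\le L.
\end{equation}
The functions $g_n(t)=\log\|R_F(t)\|=\sum_{k>n}\log\|T_k(t)\|$ are measurable and
subadditive. On $[0,t_0]$ they satisfy $|g_n|\le b$ and tend to $0$ pointwise. For
$t\in[L,t_0]$,
\[
g_n(t)\le\frac1t\int_0^t\bigl(g_n(s)+g_n(t-s)\bigr)\,ds
\le\frac2L\int_0^{t_0}|g_n(s)|\,ds,
\]
and the last Lebesgue integral tends to $0$. Choose $\varepsilon>0$ with
$e^{3\varepsilon}-1\le\delta L$. For large $n$ we have
$\|R_F(t)\|^2\le e^\varepsilon$ on $[L,3L]$, and there is a unit vector $\xi$ with
$\|R_F(4L)\xi\|^2\ge e^{-\varepsilon}$. It follows that
\[
e^{-2\varepsilon}\le w(s):=\|R_F(s)\xi\|^2\le e^{\varepsilon},\qquad L\le s\le3L.
\]
Let $p$ be a Lyapunov form for $e_\delta(\cT_F\otimes\cR_F)$ in $\cQ_C$, and set
\[
\mu(t)=\int_{L+t}^{2L+t}w\dm,\qquad
q_t(x)=\frac1{\mu(t)}\int_{L+t}^{2L+t}p\bigl(x\otimes R_F(s)\xi\bigr)\dm(s).
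\]
Then $q_t\in\cQ_C$ and
$\mu(t+h)q_{t+h}(T_F(h)x)\le e^{-2\delta h}\mu(t)q_t(x)$. Moreover
$\mu(t)-\mu(t+h)\le h(e^\varepsilon-e^{-2\varepsilon})$ and
$\mu(t+h)\ge Le^{-2\varepsilon}$. Hence $\mu(t)/\mu(t+h)\le1+\delta h$, and
\eqref{timedep} follows.

\smallskip
\emph{Step 2: almost orthogonality.}
We claim that for each $s>0$ there are numbers $\nu_n(s)\to0$ such that
\begin{equation}\label{orth}
|\langle T_F(s)WA^*,W\rangle|\le\nu_n(s)\|W\|_2^2
\end{equation}
whenever $W=\otimes_{k\in F}W_k$ and $A=\otimes_{k\in F}A_k$, where $W_k$ is a
Hilbert--Schmidt operator into $H_k$ and $A_k$ is a contraction on its domain.

Let $X$ be a contraction, $z$ a unit vector and $r\in\NN$. Then
\begin{equation}\label{numrad}
1-\|X^r\|\le r^2\bigl(1-|\langle Xz,z\rangle|\bigr).
\end{equation}
To see this, multiply $X$ by a unimodular scalar so that
$\langle Xz,z\rangle\ge0$, take a unitary dilation $U$, and square the inequality
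$\|U^rz-z\|\le r\|Uz-z\|$.

Choose $r$ with $rs\ge\tau$. Apply \eqref{numrad} to the map
$W_k\mapsto T_k(s)W_kA_k^*$, divided by $\max\{1,\|T_k(s)\|\}$, and multiply the
resulting bounds. This gives \eqref{orth} with
\[
\nu_n(s)=\prod_{k=1}^n\max\{1,\|T_k(s)\|\}
\Bigl(1-r^{-2}\bigl(1-\|T_k(rs)\|\bigr)^+\Bigr).
\]
By submultiplicativity,
$(1-\|T_k(rs)\|)^+\ge(1-\|T_k(\tau)\|)^+-(\|T_k(rs-\tau)\|-1)^+$. So
\eqref{exist} and \eqref{notN} imply that $\nu_n(s)\to0$.

\smallskip
\emph{Step 3: a product of obstructions.}
Fix $M\in\NN$ and put $s=L/(3M^2)$. Choose $n$ so large that Step 1 applies and
$\nu_n(js)\le1/M$ for $1\le j\le M$. By \eqref{small}, we can then choose
$\ell\in\NN$ such that, with $h=s/\ell$, the operators $S_k=T_k(h)$ satisfy
$\cC(S_k)>C$ for all $k\le n$.

Apply Lemma~\ref{separation} to $\{S_k\}$. Let $V_k$ be the operator from a
finite-dimensional space into $H_k$ whose columns are the resulting vectors,
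scaled so that $\|V_k\|_2=1$. Split a self-adjoint operator of finite rank into
its positive and negative parts:
\[
S_kV_kV_k^*S_k^*-V_kV_k^*=Y_kY_k^*-Z_kZ_k^*.
\]
Its trace against any $Q$ with $I\le Q\le C^2I$ is positive. Taking $Q=C^2I$ on
the range of $Z_k$ and $Q=I$ on the orthogonal complement, we get
$\|Y_k\|_2\ge C\|Z_k\|_2$. Also $(S_kV_k)(S_kV_k)^*\le V_kV_k^*+Y_kY_k^*$, so
Douglas' lemma yields $A_k$ and $B_k$ with
\[
S_kV_k=V_kA_k+Y_kB_k,\qquad A_k^*A_k+B_k^*B_k\le I.
\]

Let $S$, $V$ and $A$ be the tensor products of the $S_k$, $V_k$ and $A_k$ over
$k\in F$. Put
\begin{align*}
\widehat Y_k&=S_1V_1\otimes\dots\otimes S_{k-1}V_{k-1}\otimes Y_k\otimes
V_{k+1}\otimes\dots\otimes V_n,\\
\widehat B_k&=I\otimes\dots\otimes I\otimes B_k\otimes
A_{k+1}\otimes\dots\otimes A_n,
\end{align*}
and define $\widehat Z_k$ like $\widehat Y_k$, with $Z_k$ in place of $Y_k$. Let
$Y$ and $Z$ be the rows $(\widehat Y_k)_k$ and $(\widehat Z_k)_k$, and let $B$ be
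the column $(\widehat B_k)_k$. Then $\|V\|_2=1$ and $\|Y\|_2\ge C\|Z\|_2$.
Telescoping, one tensor factor at a time, gives
\begin{equation}\label{cascade}
SVV^*S^*-VV^*=YY^*-ZZ^*,\qquad SV=VA+YB,\qquad A^*A+B^*B\le I.
\end{equation}

Put $N=L/h=3M^2\ell$. By \eqref{b}, $\|S^j\|\le e^b$ for $j\le N$. For
$0\le i\le N$ let $Q_i$ be the operator of the form $q_{ih}$, and let
$E_i=\langle Q_iV,V\rangle\in[1,C^2]$. By \eqref{timedep}, for $i<N$,
\[
D_i:=Q_i-S^*Q_{i+1}S\ge(1-e^{-\delta h})Q_i.
\]
The first identity in \eqref{cascade} gives
\begin{equation}\label{drop}
\begin{aligned}
E_i-E_{i+1}&=\langle D_iV,V\rangle+\langle Q_{i+1}Y,Y\rangle
-\langle Q_{i+1}Z,Z\rangle\\
&\ge\|D_i^{1/2}V\|_2^2+\|(Q_{i+1}-I)^{1/2}Y\|_2^2,
\end{aligned}
\end{equation}
because $\langle Q_{i+1}Z,Z\rangle\le C^2\|Z\|_2^2\le\|Y\|_2^2$. In particular
$E_{i+1}\le e^{-\delta h}E_i$. Since all $E_i\ge1$, we obtain
\begin{equation}\label{decay}
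E_i-E_{i'}\ge\delta h(i'-i),\qquad 0\le i\le i'\le N.
\end{equation}

\smallskip
\emph{Step 4: the numbers $E_i$ are almost constant.}
Put $W_J=S^JVA^{*J}$ and $\sigma_J=\sum_{j=0}^{J-1}\langle YBA^j,S^{j+1}V\rangle$.
We claim that, whenever $i+J\le N$,
\begin{equation}\label{pin}
\bigl|E_i-\langle Q_{i+J}V,W_J\rangle-\sigma_J\bigr|
\le2Ce^b(E_i-E_{i+J})^{1/2}.
\end{equation}
Note that $\sigma_J$ does not depend on $i$.

Let $\alpha_j=\langle Q_{i+j}VA^j,S^jV\rangle$. Then $\alpha_0=E_i$ and
$\alpha_J=\langle Q_{i+J}V,W_J\rangle$. Since $VA^{j+1}=SVA^j-YBA^j$,
\begin{align*}
\alpha_j-\alpha_{j+1}={}&\langle D_{i+j}VA^j,S^jV\rangle
+\langle(Q_{i+j+1}-I)Y,S^{j+1}VA^{*j}B^*\rangle\\
&+\langle YBA^j,S^{j+1}V\rangle.
\end{align*}
Sum over $0\le j<J$. The last terms add up to $\sigma_J$. The first two terms
are bounded in modulus by
\[
\|D_{i+j}^{1/2}V\|_2\,\|D_{i+j}^{1/2}S^jV\|_2
\quad\text{and}\quad
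Ce^b\,\|(Q_{i+j+1}-I)^{1/2}Y\|_2\,\|VA^{*j}B^*\|_2,
\]
respectively. By telescoping,
\begin{gather*}
\sum_{j<J}\|D_{i+j}^{1/2}S^jV\|_2^2=E_i-\langle Q_{i+J}S^JV,S^JV\rangle\le C^2,\\
\sum_{j<J}\|VA^{*j}B^*\|_2^2
\le\sum_{j<J}\operatorname{tr}\bigl(VA^{*j}(I-A^*A)A^jV^*\bigr)\le1.
\end{gather*}
Now \eqref{pin} follows from the Cauchy--Schwarz inequality and \eqref{drop}.

\smallskip
\emph{Step 5: the contradiction.}
Divide $[0,N]$ into $3M$ intervals of length $M\ell$. The sequence $(E_i)$
decreases and lies in $[1,C^2]$. So among the first $M$ intervals there is one,
with right endpoint $i_1$, over which it drops by at most $C^2/M$. Among the
last $M$ there is another, with right endpoint $i_2$. Then $(i_2-i_1)h\ge L/3$.
For $J\le M\ell$, apply \eqref{decay}, and then \eqref{pin} with $i=i_1-J$ and
with $i=i_2-J$:
\[
\frac{\delta L}{3}\le E_{i_1-J}-E_{i_2-J}
\le\operatorname{Re}\langle(Q_{i_1}-Q_{i_2})V,W_J\rangle+\frac{4C^2e^b}{\sqrt M}.
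\]
We average this over $J=\ell,2\ell,\dots,M\ell$. Each $W_J$ is an elementary
tensor with $\|W_J\|_2\le e^b$, and for $1\le j<j'\le M$,
\[
W_{j'\ell}=T_F\bigl((j'-j)s\bigr)\,W_{j\ell}\,\bigl(A^{(j'-j)\ell}\bigr)^*.
\]
So \eqref{orth} gives $|\langle W_{j'\ell},W_{j\ell}\rangle|\le e^{2b}/M$, whence
$\|M^{-1}\sum_{j=1}^MW_{j\ell}\|_2^2\le2e^{2b}/M$. As
$\|(Q_{i_1}-Q_{i_2})V\|_2\le C^2$, we arrive at
\[
\frac{\delta L}{3}\le\frac{6C^2e^b}{\sqrt M}.
\]
The numbers $\delta$, $L$, $C$ and $b$ do not depend on $M$, so this is false for
large $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The second inequality is Lemma~\ref{upper}. For the first, let
$C=\cC(\cT)<\infty$. By Lemma~\ref{regular}, \eqref{b} holds without rescaling.
In view of the proof of Theorem~\ref{general}, it remains to establish
\eqref{goal} for $C'=C$ under \eqref{notN}.

If \eqref{goal} fails, then $(\lambda_C(\cT_k))_k$ is summable with positive sum.
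Choose a summable sequence $a_k<\lambda_C(\cT_k)$ with $\delta:=\sum_ka_k>0$. The
semigroups $e_{-a_k}\cT_k$ satisfy the hypotheses of Proposition~\ref{nilp}, with
tensor product $e_{-\delta}\cT$. Hence $\lambda_C(\cT)\ge\delta$, which
contradicts $\cC(\cT)=C$.
\end{proof}

\section{When the bounds are attained}

The examples are weighted shifts whose norms peak at widely separated times.

\begin{proof}[Proof of Theorem~\ref{range}]
For $j\in\NN$ put $\tau_j=2^{j^2}$ and
\[
\varphi_j(t)=(1-2^{-j})\bigl(1-|t/\tau_j-1|\bigr)^+,\qquad t\ge0.
\]
The function $(1-|u-1|)^+$ equals $\operatorname{dist}(u,2\ZZ)$ on $[0,2]$ and
vanishes for $u\ge2$. So each $\varphi_j$ is subadditive. Moreover
$\sum_j\varphi_j\le1$. Indeed, if $j$ is the least index with $t<2\tau_j$, then
$\varphi_i(t)=0$ for $i<j$, while
$\sum_{i>j}\varphi_i(t)\le4\tau_j/\tau_{j+1}\le2^{-j}$.

Let $c_k=\log C_k$ and $c=\log C$. Let $\mathcal V$ be the countable set of
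finitely supported rational vectors $v=(v_k)_{k\in K}$ with $0\le v_k\le c_k$ and
$\sum_kv_k\le c$. The hypothesis on $C$ says that
\[
\sup_{v\in\mathcal V}v_k=c_k,\qquad\sup_{v\in\mathcal V}\sum_kv_k=c.
\]
Choose a sequence $(v^j)_{j\in\NN}$ in $\mathcal V$ in which every element occurs
infinitely often. By inserting zero vectors, arrange that $\sum_kv_k^j\le j$. Put
$f_k=\sum_jv_k^j\varphi_j$. These functions are continuous, nonnegative and
subadditive, and $\sum_kf_k(t)\le t\sum_jj/\tau_j$. Since $\sum_j\varphi_j\le1$
and $\varphi_j(\tau_j)\to1$, we have
\begin{equation}\label{sups}
\sup_{t\ge0}f_k(t)=c_k,\qquad\sup_{t\ge0}\sum_kf_k(t)=c.
\end{equation}

Let $H_k=\CC\oplus L^2(\RR_+,e^{2f_k(s)}ds)$, and let $\cT_k$ be the direct sum
of the identity and the right shift. It is a $C_0$-semigroup, and
\[
\|T_k(t)\|=\sup_{s\ge0}e^{f_k(s+t)-f_k(s)}=e^{f_k(t)}.
\]
So $\omega_0(\cT_k)=0$. Let $\cT$ be the tensor product of the $\cT_k$. For
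infinite $K$, take the incomplete product determined by the fixed vectors
$1\oplus0$. Then $\|T(t)\|=\exp\sum_kf_k(t)$. By \eqref{sups},
$\cC(\cT_k)\ge C_k$ and $\cC(\cT)\ge C$.

The semigroup $\cT$ is the direct sum, over finite $F\subset K$, of the shifts in
the direction $\mathbf 1=(1,\dots,1)$ on $L^2(\RR_+^F,w_F(s)\,ds)$, where
$w_F(s)=\exp\bigl(2\sum_{k\in F}f_k(s_k)\bigr)$. Being locally bounded, it is a
$C_0$-semigroup. Suppose $C<\infty$, and put
$\widetilde w_F(s)=\sup_{t\ge0}w_F(s+t\mathbf 1)$. This weight is lower
semicontinuous and nonincreasing in the direction $\mathbf 1$, so it makes the
shift contractive. By subadditivity and \eqref{sups},
$w_F\le\widetilde w_F\le C^2w_F$. Hence $\cC(\cT)\le C$. The same argument with
$F=\{k\}$ gives $\cC(\cT_k)\le C_k$.
\end{proof}

\section{Tensor products of operators and commuting semigroups}
\label{sec:discrete}

For $A\in\cL(H)$ and $C\ge1$, put
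\[
\rho_C(A)=\inf\bigl\{\|RAR^{-1}\| \,:\, \|R\|\,\|R^{-1}\|\le C\bigr\}.
\]
By compactness of $\cQ_C(H)$, for $\alpha>0$ we have $\cC(\alpha A)\le C$ if and
only if $\alpha\rho_C(A)\le1$.

\begin{theorem}\label{discrete}
For all Hilbert space operators $A_1,\dots,A_m$ and all $C\ge1$,
\[
\prod_{k=1}^m\rho_C(A_k)\le\rho_C\bigl(\otimes_{k=1}^mA_k\bigr).
\]
Consequently there are $\alpha_k>0$ with $\prod_k\alpha_k=1$ and
$\max_k\cC(\alpha_kA_k)\le\cC(\otimes_{k=1}^mA_k)$.
\end{theorem}

\begin{proof}
By induction and homogeneity, it suffices to show that $\cC(A)>C$ and
$\cC(B)>C$ imply $\cC(A\otimes B)>C$. If not, some $p\in\cQ_C$ does not increase
under $A\otimes B$. Take vectors $x_i$ and $y_j$ from Lemma~\ref{separation} for
$\{A\}$ and $\{B\}$. As in \eqref{cert1} and \eqref{cert2},
\begin{align*}
0&\ge\sum_{i,j}\bigl(p(Ax_i\otimes By_j)-p(x_i\otimes By_j)\bigr)
+\sum_{i,j}\bigl(p(x_i\otimes By_j)-p(x_i\otimes y_j)\bigr)\\
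&\ge\sum_j\|By_j\|^2+\sum_i\|x_i\|^2>0,
\end{align*}
which is absurd. For the last assertion, let $C=\cC(\otimes_kA_k)<\infty$. Then
$\prod_k\rho_C(A_k)\le1$, so we can choose $\alpha_k>0$ with product $1$ and
$\alpha_k\rho_C(A_k)\le1$.
\end{proof}

By \cite[Theorem 1.2]{OT}, splitting fails for general commuting semigroups. In
the example given for part (i) of that theorem, the two semigroups even generate
commuting von Neumann algebras. This cannot happen if one of the algebras has
trivial centre.

\begin{corollary}
Let $\mathcal M\subset\cL(H)$ be a von Neumann factor, and let
$\cS\subset\mathcal M$ and $\cT\subset\mathcal M'$ be nonzero semigroups,
strongly continuous in $(0,\infty)$. Then there is $d\in\RR$ such that
\[
\max\{\cC(e_d\cS),\cC(e_{-d}\cT)\}\le\cC(\cS\cT),\qquad
\text{where }\cS\cT=(S(t)T(t))_{t\ge0}.
\]
\end{corollary}

\begin{proof}
Multiplication is injective on the algebraic tensor product of $\mathcal M$ and
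$\mathcal M'$, and the spatial norm is the least $C^*$-norm on it
\cite[Section IV.4]{Takesaki}. So $xy\mapsto x\otimes y$, for $x\in\mathcal M$ and
$y\in\mathcal M'$, extends to a $*$-homomorphism
$\pi\colon C^*(\mathcal M,\mathcal M')\to\cL(H\otimes H)$. By Arveson's theorem,
$\pi$ extends to a unital completely positive map $\Psi$ on $\cL(H)$. Such an
extension satisfies $\Psi(z^*Pz)=\pi(z)^*\Psi(P)\pi(z)$ for $P\in\cL(H)$ and
$z\in C^*(\mathcal M,\mathcal M')$; see \cite[Sections 1.5 and 1.6]{BO}. Thus
$\Psi$ carries the operator of a Lyapunov form for $\cS\cT$ in $\cQ_C(H)$ to that
of a Lyapunov form for $\cS\otimes\cT$ in $\cQ_C(H\otimes H)$. Hence
$\cC(\cS\otimes\cT)\le\cC(\cS\cT)$, and Theorem~\ref{main} applies.
\end{proof}

\begin{remark}
For two parameters, even qualitative splitting fails. Pisier \cite{Pisier}
constructed commuting operators $A_1,A_2$, each similar to a contraction, which
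are not jointly similar to contractions. Let $B_1=\operatorname{diag}(1,1/2)$ and
$B_2=\operatorname{diag}(1/2,1)$. Then
\[
(A_1\otimes B_1,A_2\otimes B_2)\simeq(A_1,A_2/2)\oplus(A_1/2,A_2).
\]
If $p\in\cQ_C(H)$ does not increase under $A_1$, then
$x\mapsto\sum_{n\ge0}4^{-n}p(A_2^nx)$ does not increase under $A_1$ or $A_2/2$.
By symmetry, both summands, and hence the whole pair, are jointly similar to
contractions. Now let $\alpha_1,\alpha_2>0$. If the operators $\alpha_j^{-1}B_j$
are similar to contractions, then $\alpha_1,\alpha_2\ge1$. In that case
$(\alpha_1A_1,\alpha_2A_2)$ is not jointly similar to contractions.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Banach} S. Banach, \emph{Sur le probl\`eme de la mesure}, Fund. Math.
\textbf{4} (1923), 7--33.

\bibitem{BO} N. P. Brown and N. Ozawa, \emph{$C^*$-algebras and
finite-dimensional approximations}, Grad. Stud. Math., vol. 88, Amer. Math.
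Soc., Providence, RI, 2008.

\bibitem{Chernoff} P. R. Chernoff, \emph{Two counterexamples in semigroup theory
on Hilbert space}, Proc. Amer. Math. Soc. \textbf{56} (1976), 253--255.

\bibitem{Douglas} R. G. Douglas, \emph{On majorization, factorization, and range
inclusion of operators on Hilbert space}, Proc. Amer. Math. Soc. \textbf{17}
(1966), 413--415.

\bibitem{Foguel} S. R. Foguel, \emph{A counterexample to a problem of Sz.-Nagy},
Proc. Amer. Math. Soc. \textbf{15} (1964), 788--790.

\bibitem{Holbrook} J. A. R. Holbrook, \emph{Distortion coefficients for
crypto-contractions}, Linear Algebra Appl. \textbf{18} (1977), 229--256.

\bibitem{Hyers} D. H. Hyers, \emph{On the stability of the linear functional
equation}, Proc. Natl. Acad. Sci. USA \textbf{27} (1941), 222--224.

\bibitem{LeMerdy} C. Le Merdy, \emph{A bounded compact semigroup on Hilbert
space not similar to a contraction one}, Semigroups of operators: theory and
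applications (Newport Beach, 1998), Birkh\"auser, Basel, 2000, pp. 213--216.

\bibitem{Nakagami} Y. Nakagami, \emph{Infinite tensor products of operators},
Publ. Res. Inst. Math. Sci. \textbf{10} (1974), 111--145.

\bibitem{vN} J. von Neumann, \emph{On infinite direct products}, Compositio
Math. \textbf{6} (1939), 1--77.

\bibitem{OT} J. Oliva-Maza and Y. Tomilov, \emph{On similarity to contraction
semigroups and tensor products, I}, arXiv:2509.01005.

\bibitem{OTII} J. Oliva-Maza and Y. Tomilov, sequel to \cite{OT} on infinite
tensor products, announced in Section~1.2 there.

\bibitem{OTS} J. Oliva-Maza and Y. Tomilov, \emph{Similarity to contraction
semigroups: structural properties, criteria, and applications to control
theory}, arXiv:2509.01007.

\bibitem{Packel} E. W. Packel, \emph{A semigroup analogue of Foguel's
counterexample}, Proc. Amer. Math. Soc. \textbf{21} (1969), 240--244.

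\bibitem{PPP} V. I. Paulsen, C. Pearcy and S. Petrovi\'c, \emph{On centered and
weakly centered operators}, J. Funct. Anal. \textbf{128} (1995), 87--101.

\bibitem{Pisier} G. Pisier, \emph{Joint similarity problems and the generation
of operator algebras with bounded length}, Integral Equations Operator Theory
\textbf{31} (1998), 353--370.

\bibitem{Skof} F. Skof, \emph{Sull'approssimazione delle applicazioni localmente
$\delta$-additive}, Atti Accad. Sci. Torino Cl. Sci. Fis. Mat. Natur.
\textbf{117} (1983), 377--389.

\bibitem{Takesaki} M. Takesaki, \emph{Theory of operator algebras I}, Springer,
New York, 1979.

\end{thebibliography}

\end{document}
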